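\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Isomorphism of separable C*-algebras via quotients of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Elliott, Farah, Paulsen, Rosendal,
Toms and T\"ornquist that separable C*-algebras, operator spaces and operator
systems are classified by the orbits of a Polish group, using a group built from
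permutations and absolutely summable matrices.
\end{abstract}

\maketitle

\section{Introduction}

Once the objects of a class have been coded by the points of a standard Borel
space, classifying them becomes a question about an equivalence relation, and
different questions of this kind can be compared. A relation $\sim$ on $Z$ is
\emph{Borel reducible} to a relation $\approx$ on $Y$ if some Borel map
$\Theta\colon Z\to Y$ satisfies
\[
z\sim z'\iff\Theta(z)\approx\Theta(z').
\]
As in \cite{EFPRTT}, we call $\sim$ \emph{below a group action} if $\approx$ can
be taken to be the orbit relation of a Polish group acting in a Borel way on a
standard Borel space $Y$. This is a real restriction: it fails for linear
homeomorphism of separable Banach spaces \cite{FLR}.

Farah, Toms and T\"ornquist \cite{FTT} showed that isomorphism of unital simple
nuclear separable C*-algebras is below a group action. Elliott, Farah, Paulsen,
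Rosendal, Toms and T\"ornquist \cite{EFPRTT} extended this to all separable
C*-algebras, and Sabok \cite{Sabok} proved that the bound is sharp. The method of
\cite{EFPRTT}, which goes back to Gao and Kechris \cite{GK}, is to place each
structure inside the Urysohn space so that isomorphisms extend to the whole space.
For this, Kat\v etov's construction must be carried out in a uniformly Borel way,
which in \cite{EFPRTT} takes a selection theorem and a Borel coding of an
approximate intertwining argument; Chen \cite{Chen} gives a detailed treatment of
the uniform construction. The corresponding bound for compact metrizable structures
\cite{RZ} also rests on extending isomorphisms, with the Hilbert cube as the
ambient space.

Here we use quotients in place of embeddings, and obtain a short proof of the main
theorem of \cite{EFPRTT}.

\begin{theorem}\label{T1}
The following relations are below a group action, for every $n\geq1$:
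\begin{enumerate}
\item isomorphism of separable C*-algebras;
\item complete isometry, and $n$-isometry, of separable operator spaces;
\item complete isometry, and $n$-isometry, of separable operator systems;
\item unital complete isometry of separable operator systems;
\item unital complete order isomorphism of separable operator systems.
\end{enumerate}
\end{theorem}

\noindent
A dense sequence in the unit ball of a Banach space $E$ defines a surjection
$\ell_1\to E$, and our invariant is the structure of $E$ pulled back along this
map. Any two such sequences agree up to a permutation and a small summable error.
Hence the two surjections differ by a permutation matrix and a small summable
perturbation of the identity, and these operators come from a Polish group. This
is the entire argument, and it is carried out in \S\ref{s.BS}. In \S\ref{s.proof}
we list the structure to be pulled back in each case.

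The ingredients are classical. The surjection from $\ell_1$ is that of Banach and
Mazur \cite{BM}. The closest precedent for our Lemma~\ref{l.match} is the theorem
of Lindenstrauss and Rosenthal \cite{LR} that two quotient maps of $\ell_1$ onto
the same space, with infinite-dimensional kernels, differ by an automorphism of
$\ell_1$. What we add is that, for maps given by dense sequences, the automorphism
can be found in one fixed Polish group. Matching two sequences by a permutation is
the device used by von Neumann \cite{vN} for self-adjoint operators with the same
essential spectrum. Codings of separable structures by seminorms or as quotients
are well established; see \cite{FTT,CDDK,Kania}.

\section{Banach structures}\label{s.BS}

We work with a linear variant of the Polish structures of \cite{EFPRTT}. Scalars
are complex, $\bbN=\{1,2,\dots\}$, and $(e_n)$ is the standard basis of $\ell_1$.
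Let $V\subseteq\ell_1$ be the countable dense set of finitely supported vectors
with coordinates in $\bbQ(i)$. Maps are applied to tuples coordinatewise.

\begin{definition}\label{d.BS}
Let $\cL=(k_1,k_2,\dots)$ be a finite or infinite list of positive integers with
$k_1=1$. A \emph{Banach $\cL$-structure} $\bbE=(E,(f_j))$ is a separable Banach
space $E$ with continuous functions $f_j\colon E^{k_j}\to\bbR$, where $f_1$ is the
norm. An \emph{isomorphism} $\bbE\to\bbE'$ is a linear bijection
$\varphi\colon E\to E'$ such that $f'_j\circ\varphi=f_j$ for all $j$.

A family of such structures $\bbE^z=(E^z,(f^z_j))$, indexed by a standard Borel
space $Z$, is a \emph{Borel family} if there are dense sequences
$(a^z_n)_{n\in\bbN}$ in $E^z$ such that, writing $v[z]=\sum_n v(n)a^z_n$, the
function
\[
z\mapsto f^z_j\bigl(v_1[z],\dots,v_{k_j}[z]\bigr)
\]
is Borel for every $j$ and all $v_1,\dots,v_{k_j}\in V$.
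\end{definition}

We next describe the group. Let $\cA$ consist of the bounded operators on $\ell_1$
of the form $\lambda1+K$, where $\lambda\in\bbC$ and
\[
\|K\|_1:=\sum_n\|Ke_n\|=\sum_{m,n}|K_{mn}|<\infty .
\]
Since $\|K\|\leq\|K\|_1$ and $\|KL\|_1\leq\|K\|\,\|L\|_1$, the norm
$|\lambda|+\|K\|_1$ dominates the operator norm and makes
$\cA\cong\bbC\oplus\ell_1(\bbN^2)$ a separable unital Banach algebra. Its group
$\GL(\cA)$ of invertible elements is open in $\cA$, and so is a Polish group.

The Polish group $S_\infty$ of permutations of $\bbN$ acts on $\ell_1$ by
$P_\sigma e_n=e_{\sigma(n)}$, and on $\cA$ by conjugation with $P_\sigma$, which
permutes matrix entries. Both actions are isometric, and in each the points with
open stabilizer are dense (take the vector, or the matrix $K$, finitely
supported). Both are therefore jointly continuous. It follows that
\[
G=\GL(\cA)\rtimes S_\infty
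\]
is a Polish group in the product topology, and that it acts continuously and
linearly on $\ell_1$ by $(T,\sigma)v=TP_\sigma v$.

For a Polish space $X$, let $F(X)$ be the space of its closed subsets. The sets
$\{C:C\cap U\neq\varnothing\}$, for $U$ open, generate a standard Borel structure
on $F(X)$ \cite[12.6]{Kechris}. A continuous action of $G$ on $X$ induces a Borel
action on $F(X)$. Indeed, fixing countable bases, $gC$ meets $U$ if and only if
there are basic open sets $O\subseteq G$ and $W\subseteq X$ with $OW\subseteq U$
such that $g\in O$ and $C$ meets $W$. Letting $G$ act diagonally on $\ell_1^{k}$
and trivially on $\bbR$, we get a Borel action of $G$ on the standard Borel space
\[
Y(\cL)=\prod_j F\bigl(\ell_1^{k_j}\times\bbR\bigr).
\]
Here $\ell_1^k$ denotes the $k$th Cartesian power of $\ell_1$.

\begin{theorem}\label{t.main}
For every Borel family $(\bbE^z)_{z\in Z}$ of Banach $\cL$-structures, the relation
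$\bbE^z\cong\bbE^{z'}$ on $Z$ is Borel reducible to the orbit relation of $G$ on
$Y(\cL)$.
\end{theorem}

The proof needs one lemma. For a bounded sequence $x=(x_n)$ in a Banach space $E$,
let $q_x\colon\ell_1\to E$ be the bounded operator with $q_xe_n=x_n$.

\begin{lemma}\label{l.match}
Let $x$ and $y$ be dense sequences in the closed unit ball $B$ of a Banach space
$E$. Then:
\begin{enumerate}
\item every $a\in E$ equals $q_yw$ for some $w\in\ell_1$ with $\|w\|\leq2\|a\|$;
\item there is $g\in G$ such that $q_yg=q_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\|a\|=1$. Since $(2^{-m}y_n)_n$ is dense in $2^{-m}B$, we can
choose $n_0,n_1,\dots$ recursively so that
$\|a-\sum_{i=0}^m2^{-i}y_{n_i}\|\leq2^{-m-1}$ for all $m\geq0$. Take
$w=\sum_{i\geq0}2^{-i}e_{n_i}$.

(2) We may assume $E\neq0$. Then $B$ has no isolated points, so $x$ and $y$ remain
dense in $B$ when finitely many terms are removed. We pair the indices of $x$ with
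those of $y$ in steps $s=1,2,\dots$. At step $s$, take the least unpaired index of
$x$ if $s$ is odd, and of $y$ if $s$ is even. Pair it with an unpaired index of the
other sequence so that the two terms are within $2^{-s-2}$ of each other. Every
index is eventually paired, so we obtain $\sigma\in S_\infty$ with
\[
\sum_n\|x_n-y_{\sigma(n)}\|\leq\tfrac14 .
\]
By (1) there are $w_n\in\ell_1$ with $q_yw_n=x_n-y_{\sigma(n)}$ and
$\sum_n\|w_n\|\leq\frac12$. Define $K$ by $Ke_{\sigma(n)}=w_n$. Then
$\|K\|_1\leq\frac12$, so $1+K\in\GL(\cA)$ by the Neumann series. For
$g=(1+K,\sigma)$ and every $n$,
\[
q_yge_n=q_y(e_{\sigma(n)}+w_n)=x_n=q_xe_n . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $(a_n^z)$ be as in Definition~\ref{d.BS}. Put $x^z_n=a^z_n$ if
$\|a^z_n\|\leq1$, and $x^z_n=0$ otherwise. Then $x^z$ is dense in the unit ball of
$E^z$, so $q^z:=q_{x^z}$ maps $\ell_1$ onto $E^z$ by Lemma~\ref{l.match}(1). Define
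\[
\Theta(z)=\bigl(\graph(f^z_j\circ q^z)\bigr)_j\in Y(\cL).
\]

To see that $\Theta$ is Borel, fix $j$ and $\bar v\in V^{k_j}$. Split $Z$ into
finitely many Borel pieces according to which $n$ in the support of $\bar v$ have
$\|a^z_n\|\leq1$. On each piece, $z\mapsto f^z_j(q^z\bar v)$ agrees with one of the
functions in Definition~\ref{d.BS}, so it is Borel on $Z$. By continuity,
$\graph(f^z_j\circ q^z)$ meets a given open set $U$ if and only if
$(\bar v,f^z_j(q^z\bar v))\in U$ for one of the countably many
$\bar v\in V^{k_j}$. This is a Borel condition on $z$.

For $g\in G$, the equation $g\Theta(z)=\Theta(z')$ says exactly that
\begin{equation}\label{e.orbit}
f^{z'}_j\circ q^{z'}g=f^z_j\circ q^z\quad\text{for all }j. \tag{$*$}
\end{equation}
Suppose $\varphi\colon\bbE^z\to\bbE^{z'}$ is an isomorphism. It is isometric, so
$(\varphi(x^z_n))_n$ is dense in the unit ball of $E^{z'}$.
Lemma~\ref{l.match}(2) gives $g\in G$ with $q^{z'}g=\varphi q^z$, and
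\eqref{e.orbit} follows.

Conversely, suppose that $g$ satisfies \eqref{e.orbit}. The case $j=1$ reads
$\|q^{z'}gv\|=\|q^zv\|$ for all $v\in\ell_1$, so the linear surjections $q^{z'}g$
and $q^z$ have the same kernel. Hence there is a linear bijection
$\varphi\colon E^z\to E^{z'}$ with $\varphi q^z=q^{z'}g$. Since $q^z$ is onto,
\eqref{e.orbit} gives $f^{z'}_j\circ\varphi=f^z_j$ for all $j$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s.proof}

We use the customary space of codes $\Gamma=B(H)^{\bbN}$, where $H=\ell_2$ and the
Borel structure is generated by the matrix coefficients; see \cite[\S2.1]{FTT} and
\cite[\S2]{ACKKLS}. A sequence $\gamma\in\Gamma$ codes the C*-algebra, the closed
operator space, or the closed operator system that it generates. This has the
dense sequence $a^\gamma_n=p_n(\gamma)$, where $(p_n)$ enumerates, respectively,
the $*$-polynomials without constant term, the linear forms, or the
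$*$-polynomials of degree at most one, all with coefficients in $\bbQ(i)$.

The algebraic operations on $B(H)$ are Borel, and the norm of an operator is a
countable supremum of absolute values of matrix coefficients. Hence
\begin{equation}\label{e.norm}
\gamma\mapsto\bigl\|[p_{rs}(\gamma)]\bigr\|_{M_m(B(H))} \tag{$**$}
\end{equation}
is Borel for every $m\times m$ matrix $[p_{rs}]$ of $*$-polynomials. For the
structures in \S\ref{S.C*} and \S\ref{S.OS}, every function that
Definition~\ref{d.BS} requires to be Borel has the form \eqref{e.norm}. So they
form Borel families, and by Theorem~\ref{t.main} it remains only to identify their
isomorphisms.

\subsection{C*-algebras}\label{S.C*}
Equip a C*-algebra with the three functions
\[
\|a\|,\qquad\|ab-c\|,\qquad\|a^*-b\|.
\]
The zero sets of the last two are the graphs of the product and the adjoint, so a
linear bijection preserving them is a $*$-isomorphism. Conversely, a
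$*$-isomorphism is isometric and so preserves all three. This proves
Theorem~\ref{T1}(1).

\subsection{Operator spaces and operator systems}\label{S.OS}
Equip an operator space $E$ with the norms of $M_m(E)$, viewed as continuous
functions on $E^{m^2}$. If all $m$ are used, the isomorphisms are the surjective
complete isometries. If only $m\leq n$ are used, they are the surjective
$n$-isometries. This proves (2), and the same functions on an operator system
prove (3). If the maps in (3) are understood to preserve adjoints, add the function
$\|a^*-b\|$.

For (4), take all the matrix norms and the function $\|a-1\|$; an isometry
preserves the latter exactly when it is unital. Finally, a unital linear map of
operator systems is completely positive if and only if it is completely
contractive \cite[Propositions 3.5 and 3.6]{Paulsen}. Applied to a bijection and
its inverse, this shows that (5) is the same relation as (4). The proof of
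Theorem~\ref{T1} is complete. \qed

\subsection{A remark about other parametrizations}\label{S.codes}
The proof applies directly to the codes used in \cite{EFPRTT}, so no equivalence of
parametrizations has to be quoted. There a code $z$ consists of closed subsets of
powers of the Urysohn space: the domain, the constants, and the graphs of the
operations, including maps of $M_m(E)$ onto Banach spaces which carry the matrix
norms. By the Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Kechris}, there are
Borel functions choosing a dense sequence in each nonempty closed subset of a Polish
space. Let $(a^z_n)$ be the sequence chosen in the domain. Applying one of the coded
operations to Borel functions of $z$ gives a function with Borel graph, hence a
Borel function \cite[14.12]{Kechris}. Since a norm is the distance to $0$, the
structures above again form Borel families.

\section{Concluding remarks}

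(1) Theorem~\ref{t.main} also yields the more general result of \cite{EFPRTT} that
isometric isomorphism of Polish structures is below a group action. Such a structure
is a nonempty complete separable metric space $(X,d)$ with closed relations
$R_j\subseteq X^{l_j}$, $j\geq1$, all coded as closed sets as in \S\ref{S.codes}.
Put $R_0=X$ and $\rho=d/(1+d)$. Identify $(X,\rho)$ with a closed subset of
$C_b(X)$ by the Kuratowski embedding $x\mapsto\rho(x,\cdot)$, and let $E$ be its
closed linear span. Equip $E$ with its norm and the functions
$\min\{1,\dist(\cdot,R_j)\}$, $j\geq0$, using the maximum norm on powers of $E$.

An isomorphism of Polish structures induces a linear isometry of the spaces
$C_b(X)$, which restricts to an isomorphism of these Banach structures.
Conversely, an isomorphism of the Banach structures preserves the zero sets $R_j$,
and so restricts to an isomorphism of the Polish structures. The family is Borel:
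choose dense sequences in the nonempty $R_j$ as in \S\ref{S.codes}, and let $(a_n)$
list the $\bbQ(i)$-linear combinations of the sequence chosen in $X$. The norm of a
linear combination of points of $X$ is a supremum over that sequence, and the
distance to $R_j$ is a countable infimum of maxima of such norms.

(2) The last question in \cite{EFPRTT} is whether unital $n$-order isomorphism of
separable operator systems is below a group action. It is, as one sees after a
change of norm. For an operator system $E$ and $x\in M_m(E)$, let
\[
s_m(x)=\min\{t\in\bbR:\re x\leq t1\}=\lim_{k\to\infty}\bigl(\|k1+\re x\|-k\bigr).
\]
The numerical radius $\nu(a)=\sup\{s_1(\zeta a):\zeta\in\bbQ(i),\ |\zeta|=1\}$ is an
equivalent norm on $E$. Equip $(E,\nu)$ with the functions $\nu(a)$, $\nu(a-1)$,
$\nu(a^*-b)$ and $s_n$. The formulas above show that this gives a Borel family. A
unital $n$-order isomorphism preserves the adjoint, $s_1$ and $s_n$, and hence all
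four functions. Conversely, a linear bijection preserving them is unital and
preserves the adjoint. It is then an $n$-order isomorphism, because $x\in M_n(E)$ is
positive exactly when $x=x^*$ and $s_n(-x)\leq0$.

(3) By Sabok's theorem \cite{Sabok}, every orbit relation of a Polish group is Borel
reducible to isomorphism of separable C*-algebras. It follows from \S\ref{S.C*} that
every such relation is Borel reducible to the orbit relation of
$\GL(\cA)\rtimes S_\infty$ on $Y(1,3,2)$.

\end{document}
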